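# Lipschitz regularity for the two-phase infinity Laplace problem by a single barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Araújo, Teixeira and Urbano proved, by the Ishii–Lions method, that bounded viscosity solutions of a two-phase free boundary problem for the infinity Laplacian are locally Lipschitz. We give a half-page proof that uses only one explicit test function and the definition of viscosity solution. The proof shows that the free boundary condition is not needed and that the estimate is independent of the dimension. A different choice of test function gives sharp constants.

## 1. The theorem and previous work

Write $\Delta_\infty u=\langle D^2u\,Du,Du\rangle$ and $u^\pm=\max\{\pm u,0\}$. Let $\Omega\subset\mathbb R^n$ be a bounded domain, let $f_\pm$ be bounded functions on $\Omega$, and let $\Lambda>0$. The problem studied in [1] is

$$
\begin{cases}
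-\Delta_\infty u=f_+ & \text{in }\{u>0\},\\
-\Delta_\infty u=f_- & \text{in }\{u<0\},\\
\max\{u_\nu^+,u_\nu^-\}\le\Lambda & \text{on }\Omega\cap\partial\{u\ne0\}.
\end{cases}
\tag{P}
$$

Following [1, Definition 1], a *viscosity solution* of (P) is a function $u\in C(\Omega)$ with the two properties below. Here $J^{2,+}$ and $J^{2,-}$ are the usual second-order superjet and subjet.

1. If $u(z)>0$, then $-\langle X\xi,\xi\rangle\le f_+(z)$ for all $(\xi,X)\in J^{2,+}u(z)$, and $-\langle X\xi,\xi\rangle\ge f_+(z)$ for all $(\xi,X)\in J^{2,-}u(z)$. If $u(z)<0$, the same holds with $f_-$.
2. Let $z\in\Omega\cap\partial\{u\neq0\}$ and $\xi\ne0$. As $t\downarrow0$, we have $u(z-t\xi/|\xi|)\ge-\Lambda t+o(t)$ if $(\xi,X)\in J^{2,+}u(z)$, and $u(z+t\xi/|\xi|)\le\Lambda t+o(t)$ if $(\xi,X)\in J^{2,-}u(z)$.

The definition evaluates $f_\pm$ at points. So, as in [1, Section 5], $\|f_\pm\|_\infty$ bounds $|f_\pm|$ at every point. No continuity of $f_\pm$ is assumed.

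**Theorem A** (Araújo–Teixeira–Urbano [1, Theorem 1]). *Every bounded viscosity solution $u$ of (P) is locally Lipschitz. For every $\Omega'\Subset\Omega$,*

$$
|u(x)-u(y)|\le C\big(L+\|u\|_{L^\infty(\Omega)}\big)|x-y|\qquad(x,y\in\Omega'),
$$

*where $C>0$ depends only on $n$ and $\operatorname{dist}(\Omega',\partial\Omega)$, and $L>1$ depends only on $\|f_+\|_\infty$, $\|f_-\|_\infty$ and $\Lambda$.*

### Previous work

The only proof of Theorem A for general $f_\pm$ that I know of is the original one. It doubles the variables and applies the theorem on sums, following Ishii and Lions [5]. It then estimates the resulting matrices and analyses the possible positions of the two maximum points. Finally, it approximates limiting jets by true jets so that property 2 can be applied at the free boundary.

Short arguments were known in two special situations.

- **Zero right-hand side.** The introduction of [1] observes that if $f_\pm=0$, then $u^+$ and $u^-$ are infinity subharmonic. They are therefore locally Lipschitz by the comparison with cones of Crandall, Evans and Gariepy [4].
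- **No free boundary.** A bounded continuous function satisfying $\Delta_\infty v\ge\alpha$ in all of $\Omega$, with $\alpha$ constant, is locally Lipschitz. Bhattacharya and Mohammed [3, Theorem 2.4] prove this by applying a comparison principle to a cone bent by a concave quadratic term. See also Lindgren [6] and, for quadratic cones and the normalized operator, Armstrong and Smart [2].

### What is new

We combine these two ideas: the splitting $u=u^+-u^-$ from [1], and the bent cone from [3]. If the vertex of the cone is placed at height $u^+(y)$ rather than $u(y)$, the cone is nonnegative. Then $u$ can exceed it only inside the positive phase, where the equation holds. The free boundary never enters the argument.

This gives a complete proof of Theorem A without doubling variables, the theorem on sums, limiting jets, or any quoted comparison or regularity theorem. It also proves more. We need only the two inequalities

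$$
-\Delta_\infty u\le F\ \text{ in }\{u>0\},\qquad
-\Delta_\infty u\ge -F\ \text{ in }\{u<0\},
\tag{H}
$$

where $F\ge0$ is a constant. The first means that $-\Delta_\infty\varphi(z)\le F$ whenever $u(z)>0$, $\varphi$ is $C^2$ near $z$, and $u-\varphi$ has a local maximum at $z$. The second means that the first holds for $-u$. Thus (H) is invariant under $u\mapsto-u$.

**Theorem 1.** *Let $\Omega\subset\mathbb R^n$ be open, and let $u\in C(\Omega)$ satisfy (H) and $|u|\le M$. If $r>0$ and the closed balls $\overline B_r(x)$ and $\overline B_r(y)$ lie in $\Omega$, then*

$$
|u(x)-u(y)|\le 4\max\Big\{\frac Mr,\ (Fr)^{1/3}\Big\}\,|x-y|.
$$

There is no free boundary condition in this statement, and the bound involves neither $\Lambda$ nor $n$.

Section 2 contains the whole proof of Theorems 1 and A. Section 3, on sharp constants, is a supplement.

## 2. The proof

**Proof of Theorem 1.** Fix $K>\max\{M/r,(Fr)^{1/3}\}$, and define on $\overline B_r(y)$

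$$
\varphi(z)=u^+(y)+g(|z-y|),\qquad\text{where}\quad g(t)=2Kt-\frac{K}{2r}\,t^2 .
$$

On $[0,r]$ we have $K\le g'\le2K$, and hence $Kt\le g(t)\le 2Kt$. In particular, $\varphi\ge0$.

If $0<t=|z-y|<r$, then $\varphi$ is smooth near $z$. Its gradient is $g'(t)$ times the radial unit vector, and its second derivative in that direction is $g''(t)=-K/r$. Therefore

$$
-\Delta_\infty\varphi(z)=-g''(t)\,g'(t)^2\ge \frac{K^3}{r}>F. \tag{1}
$$

We claim that $u\le\varphi$ on $\overline B_r(y)$. Otherwise $u-\varphi$ attains a positive maximum over this ball at some point $z$. This point is not the centre, since $\varphi(y)=u^+(y)\ge u(y)$. It is not on the boundary sphere, where $\varphi\ge g(r)\ge M$. Moreover,

$$
u(z)>\varphi(z)\ge0 .
$$

So (H) applies at $z$ and gives $-\Delta_\infty\varphi(z)\le F$. This contradicts (1) and proves the claim.

Since $\varphi\ge0$, the claim gives $u^+\le\varphi$ on $\overline B_r(y)$. If $|x-y|\le r$, it follows that

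$$
u^+(x)-u^+(y)\le 2K|x-y|. \tag{2}
$$

If $|x-y|>r$, then (2) also holds, because its left side is at most $M<Kr$.

Exchanging $x$ and $y$ gives $|u^+(x)-u^+(y)|\le2K|x-y|$. Replacing $u$ by $-u$ gives the same bound for $u^-$. Since $u=u^+-u^-$, we obtain $|u(x)-u(y)|\le4K|x-y|$. Now let $K$ decrease to $\max\{M/r,(Fr)^{1/3}\}$. ∎

**Proof of Theorem A.** If $u-\varphi$ has a local maximum (minimum) at $z$, Taylor's formula shows that $(D\varphi(z),D^2\varphi(z))$ lies in $J^{2,+}u(z)$ (respectively $J^{2,-}u(z)$). Thus property 1 implies (H) with $F=\max\{\|f_+\|_\infty,\|f_-\|_\infty\}$.

Apply Theorem 1 with $M=\|u\|_{L^\infty(\Omega)}$ and $r=\frac12\operatorname{dist}(\Omega',\partial\Omega)$. It gives the stated estimate for all $x,y\in\Omega'$, with

$$
C=4\max\{r^{-1},r^{1/3}\},\qquad L=2+F^{1/3}. \qquad ∎
$$

**Remark.** Every $\Lambda$-Lipschitz function has property 2, since it vanishes on its free boundary. So for a bounded continuous function, the equations in the two phases already imply the free boundary condition of (P) on each $\Omega'\Subset\Omega$, with $\Lambda$ given by the constant in Theorem 1.

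## 3. Sharp constants

We chose a quadratic $g$ to keep the calculation short. Using an exact radial solution in the same argument gives sharp constants.

**Theorem 2.** *Let $u$ be as in Theorem 1, and suppose that $\overline B_r(p)\subset\Omega$ for every $p$ in the segment $[x,y]$. Then*

$$
|u(x)-u(y)|\le\Big(\frac{M^4}{r^4}+4FM\Big)^{1/4}|x-y|. \tag{3}
$$

*Neither the coefficient $1$ of $M^4/r^4$ nor the coefficient $4$ of $FM$ can be lowered, even for solutions of (P).*

**Proof.** We may assume $M>0$. Fix $G>F$ and $A>0$ with $A^4>(M/r)^4+4GM$. Let $g$ solve

$$
g'=(A^4-4Gg)^{1/4},\qquad g(0)=0 .
$$

While $0\le g\le M$, the right side is a smooth function of $g$ with values in $(M/r,A]$. Hence $g$ reaches the value $M$ at some time $\rho<r$, and $0\le g(t)\le At$ on $[0,\rho]$. Differentiating $(g')^4=A^4-4Gg$ gives

$$
-g''(g')^2=G>F.
$$

Let $p,q\in[x,y]$, and put $\varphi(z)=u^+(p)+g(|z-p|)$ on $\overline B_\rho(p)$. This function is nonnegative, and it is at least $u$ at the centre and on the boundary sphere. At all other points it satisfies $-\Delta_\infty\varphi>F$. As in Section 2, $u-\varphi$ cannot have a positive maximum, so $u^+\le\varphi$. Thus

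$$
u^+(q)-u^+(p)\le A|q-p|
$$

if $|q-p|\le\rho$. The same holds if $|q-p|>\rho$, because $M=g(\rho)\le A\rho$. So $u^+$, and likewise $u^-$, is $A$-Lipschitz on $[x,y]$.

If $u(x)u(y)\ge0$, this gives $|u(x)-u(y)|\le A|x-y|$. Otherwise $u$ vanishes at some $p\in[x,y]$, and

$$
|u(x)-u(y)|=|u(x)|+|u(y)|\le A|x-p|+A|p-y|=A|x-y|.
$$

Taking the infimum over $A$ and $G$ proves (3).

*The coefficient $1$ is sharp.* The function $u(z)=z_1$ solves (P) in $B_1(0)$ with $f_\pm=0$ and $\Lambda=1$. Here $M=1$, $F=0$, and the slope in the $z_1$ direction is $1$. Let $x,y\to0$ along the $z_1$-axis, and let $r\uparrow1$. The constant in (3) tends to $1$.

*The coefficient $4$ is sharp.* In $B_R(0)$, take

$$
u(z)=\operatorname{sgn}(z_1)\Big(1-\big[(1-|z_1|)^+\big]^{4/3}\Big).
$$

This function is $C^1$ and $\frac43$-Lipschitz, with $|u|\le1$ and $|Du(0)|=\frac43$. In the classical sense, $-\Delta_\infty u=\frac{64}{81}\operatorname{sgn}(z_1)$ for $0<|z_1|<1$, and $\Delta_\infty u=0$ for $|z_1|>1$. Where $|z_1|=1$ we have $Du=0$, so every jet $(\xi,X)$ there has $\xi=0$.

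Hence $u$ solves (P) with $f_\pm=\pm\frac{64}{81}\chi_{\{|z_1|<1\}}$ and $\Lambda=\frac43$. With $M=1$ and $F=\frac{64}{81}$,

$$
|Du(0)|^4=\frac{256}{81}=4FM .
$$

Take $r=R/2$, let $x,y\to0$ along the $z_1$-axis, and then let $R\to\infty$. The term $M^4/r^4$ tends to zero, so the coefficient $4$ cannot be lowered. ∎
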